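# A short proof of the characterization of rigid actions on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Levitt's characterization of rigid cocompact actions on simplicial trees. We also show that the tree of an ascending HNN-extension is rigid exactly when no subgroup lies strictly between the edge group and the vertex group.

---

Let $G$ be any group. A *$G$-tree* is a simplicial tree on which $G$ acts cocompactly and without inversions. We write $G_v$ and $G_e$ for stabilizers, and $\bar e$ for the reverse of an oriented edge $e$. A subgroup fixing a vertex is called *elliptic*.

An edge is *collapsible* if its endpoints lie in different orbits and one of them has the same stabilizer as the edge. Contracting it and its translates is a *collapse move*, and the inverse move is an *expansion*. Both preserve the elliptic subgroups. A tree with no collapsible edge is *reduced*. A reduced tree $T$ is *rigid* if every reduced tree obtained from it by finitely many moves is equivariantly isomorphic to $T$.

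Forester [2] found a sufficient condition for rigidity, and Levitt [6] found the exact one. It concerns inclusions between stabilizers of adjacent edges. For instance, it shows that the standard trees of $BS(2,3)$ and $BS(2,2)$ are rigid, while that of $BS(2,6)$ is not. One must set aside the *ascending HNN-extensions*, for which $T/G$ is a single loop and some edge has the same stabilizer as one of its endpoints.

**Theorem 1 (general case; Levitt).** *Suppose that the $G$-tree $T$ is reduced and is not an ascending HNN-extension. Then $T$ is rigid if and only if every pair of oriented edges $e,f$ with a common origin $v$ and with $G_e\subset G_f$ satisfies one of these conditions:*

1. *$e\in G_vf$;*
2. *$e\in G\bar f$ and $G_e=G_f$;*
3. *the edges with origin $v$ form exactly three $G_v$-orbits, represented by $e$, $f$ and some $f'\in G\bar f$, and $G_f=G_{f'}=G_v$.*

Levitt proves sufficiency by extending Guirardel's analysis of folds [4]. He classifies the folds, studies triples of consecutive edges, and handles (3) by collapsing lines and blowing them up again. For necessity he uses two kinds of deformation and a case-by-case comparison of translation lengths. Clay and Forester [1] derive Theorem 1 from their theorem that slides, inductions and $\mathscr A^{\pm1}$-moves connect all reduced trees in a deformation space.

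We use none of these results. For sufficiency, we map $T$ to a tree with the same elliptic subgroups, and find in the image of each edge $f$ a *twin*: an edge with stabilizer exactly $G_f$. If the image of a neighbouring edge $e$ also covers this twin, then $G_e\subset G_f$, and each of (1), (2), (3) gives a contradiction in a few lines. For necessity, a single explicit expansion of $T$ suffices. Rigidity forces one of its vertices to have valence 2, and (2) and (3) are the two ways this can happen.

The study of overlaps under an equivariant map comes from [3, 4], and comparing edge stabilizers within a deformation space is a familiar device (see [5]). Our treatment of cases (1) and (2) uses an observation from [4] and one from [6], as indicated below. The expansion is a variant of the one underlying a slide move [1, 2].

**Theorem 2 (exceptional case).** *Let $\varphi:A\to A$ be an injective homomorphism. The Bass-Serre tree of $G=\langle A,t\mid tat^{-1}=\varphi(a)\rangle$ is rigid if and only if no subgroup lies strictly between $\varphi(A)$ and $A$.*

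Levitt notes that this condition is sufficient, and that it is necessary for abelian $A$. For general $A$ he states a more complicated criterion, whose derivation needs a correction. Once corrected, it is equivalent to Theorem 2 (see the final remark).

The first two sections prove Theorem 1, and the last proves Theorem 2. Sufficiency is proved for all reduced trees with the same elliptic subgroups as $T$, while necessity uses only explicit moves. So both theorems hold with either definition of a deformation space, without appeal to Forester's deformation theorem.

We use only basic facts about isometries of trees [7, I.6.4]. An element $t$ fixing no vertex is *hyperbolic*. It translates along an axis, which lies in every $t$-invariant subtree. If $z$ is the projection of a vertex $x$ to the axis, then
$$[x,tx]=[x,z]\cup[z,tz]\cup[tz,tx],\qquad [x,tx]\cap[x,t^{-1}x]=[x,z].\tag{$*$}$$
An element of $G$ taking a vertex to a neighbour is hyperbolic, and the edge between them lies on its axis.

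## Rigidity

Suppose that $T$ satisfies the condition of Theorem 1, and let $T'$ be a reduced $G$-tree with the same elliptic subgroups. We construct an isomorphism between them.

There are equivariant maps $\alpha:T\to T'$ and $\beta:T'\to T$. To define one, send a vertex in each orbit to a vertex fixed by its stabilizer, extend equivariantly, and map each edge onto the segment between the images of its endpoints. The stabilizer of an edge fixes its image pointwise. We choose $\alpha$ so as to minimize the sum of the lengths of the segments $\alpha(f)$, with one term for each edge of $T/G$.

Let $f=vw$ be an edge of $T$. A *twin* of $f$ is an edge $d\subset\alpha(f)$ with $G_d\subset G_f$, and hence $G_d=G_f$. We say that $t\in G$ *shifts* $f$ if $tv=w$ and $t$ normalizes $G_f$. Such a $t$ is hyperbolic in $T$, hence in $T'$.

**Lemma (existence of twins).** *Every edge $f=vw$ has a twin. If $t$ shifts $f$, some twin of $f$ lies on the axis $L$ of $t$ in $T'$.*

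*Proof.* Suppose that $t$ shifts $f$. The subtree $\beta(L)$ is $t$-invariant, so it contains $f$. Thus $f\subset\beta(d)$ for some edge $d$ of $L$, and $G_d\subset G_f$. By $(*)$, the segment $\alpha(f)=[\alpha(v),t\alpha(v)]$ contains a translate $t^kd$. This is a twin, because $t$ normalizes $G_f$.

Now let $f$ be arbitrary. If $G_f=G_v$, then $w=tv$ for some $t$, as $T$ is reduced. The edge $e=t^{-1}\bar f$ has origin $v$, and $G_e\subset G_f$. Condition (1) would give an inversion, and (3) fails because $e$ and $f'$ would be in the same $G_v$-orbit. So (2) holds, and $t$ shifts $f$. The case $G_f=G_w$ is symmetric.

Otherwise neither $G_v$ nor $G_w$ fixes $f$. Then $\beta\alpha(v)$, being fixed by $G_v$, lies on the same side of $f$ as $v$, and likewise for $w$. Hence $f\subset\beta(d)$ for some edge $d\subset\alpha(f)$, and $d$ is a twin. ∎

For each non-oriented edge $f$, choose a twin $\hat f$ as close as possible to the midpoint of $\alpha(f)$. Since $G_f$ fixes $\alpha(f)$, we may make these choices equivariantly.

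**Lemma (no overlap).** *If $e$ and $f$ are distinct non-oriented edges, then $\alpha(e)$ does not contain $\hat f$.*

*Proof.* Take a counterexample with $e$ and $f$ as close together as possible. Suppose that some edge $d$ lies between them. By minimality, $d$ is the only edge of the segment spanned by $e$ and $f$ whose image contains $\hat d$. Then $\hat d$ separates $\alpha(e)$ from $\alpha(f)$, although both contain $\hat f$.

So $e$ and $f$ are adjacent. Orient them away from their common vertex $v$. The segment $I=\alpha(e)\cap\alpha(f)$ starts at $\alpha(v)$ and contains $\hat f$. In particular $G_e\subset G_{\hat f}=G_f$, so one of the three conditions holds.

*Case (1).* Write $e=gf$ with $g\in G_v$. Since $g$ fixes $\alpha(v)$ and takes $\alpha(f)$ to $\alpha(e)$, it fixes $I$ pointwise (as in [4]). Thus $g\in G_{\hat f}=G_f$ and $e=f$, a contradiction.

*Case (2).* Write $e=t^{-1}\bar f$. Then $t$ shifts $f$. By $(*)$, the axis of $t$ meets $\alpha(f)$ in a segment centred at the midpoint of $\alpha(f)$, and $I$ stops where this segment begins (compare [6]). The previous lemma gives a twin in this segment. It is closer to the midpoint than $\hat f$, a contradiction.

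*Case (3).* In $T/G$, the image of $v$ carries the loop $f$ and just one other edge, $e$, which is not a loop. Let $x$ be the neighbour of $\alpha(v)$ in $I$. It is fixed by $G_f=G_v$, so we may redefine $\alpha$ on $Gv$ by $gv\mapsto gx$. The image of $e$ loses an edge. The image of $f$ loses an edge at its origin and gains at most one at its other end. No other orbit of edges is affected, so this contradicts the choice of $\alpha$. ∎

Contract all edges of $T'$ that are not of the form $\hat f$, obtaining a tree $T''$. By the lemma, $\alpha(f)$ becomes the single edge $\hat f$, and $f\mapsto\hat f$ is injective. So $\alpha$ induces a simplicial map of trees $T\to T''$ which is bijective on edges. Such a map is an isomorphism.

It remains to see that nothing was contracted. Let $Y\subset T'$ be the preimage of a vertex $v$ of $T''\cong T$. The group $G_v$ preserves the subtree $Y$ and is elliptic in $T'$, so it fixes a vertex $x\in Y$. Suppose that $x$ has a neighbour $y\in Y$. Any $g$ with $gy\in Y$ lies in $G_v$ and therefore fixes $x$. Hence $x\notin Gy$, and $G_y$ fixes the edge $xy$. This edge is collapsible, which is impossible as $T'$ is reduced. Thus $T'=T''\cong T$.

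## Deformations

A *reduction map* is a composition of collapse moves and an equivariant isomorphism, ending at a reduced tree. Each collapse lowers the number of orbits of edges, so any collapse move can be continued to a reduction map.

**Lemma (branch points).** *Let $S$ be a $G$-tree with no vertex of valence 1. Any two reduction maps $p,q:S\to T$ agree at every vertex $x$ of valence at least 3.*

*Proof.* Take three rays from $x$ with different first edges. A collapse move contracts disjoint subtrees of diameter at most 2, so the subtrees contracted by $p$ are bounded. Hence $p$ maps the three rays onto three rays meeting only at $p(x)$, and likewise for $q$. By cocompactness, $p$ and $q$ are a bounded distance apart, so the two triples of rays define the same three ends of $T$. Both $p(x)$ and $q(x)$ are the centre of the tripod spanned by these ends. ∎

Now suppose that $T$ is rigid and is not an ascending HNN-extension. Let $e$ and $f=vw$ have origin $v$, with $G_e\subset G_f$, and assume that (1) fails. Then $e\notin Gf$. We shall obtain (2) or (3).

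Attach equivariantly to $T$ a path $v,m,n$, whose new vertices $m$ and $n$ both have stabilizer $G_f$. For all $g\in G$, move the origin of $gf$ to $gm$ and the origin of $ge$ to $gn$. This is well defined because $G_e\subset G_f$ and $e\notin Gf$. The result is a $G$-tree $S$, and collapsing $mn$ and then $vm$ gives a reduction map $p:S\to T$. The vertex $m$ has valence 3, and $n$ has valence $1+[G_f:G_e]$.

We check that $S$ has no vertex of valence 1. The reduced tree $T$ has none, since the edge at such a vertex would be collapsible. So only $v$ is in question. If it has valence 1 in $S$, then $G_f=G_v$, and every edge of $T$ with origin $v$ lies in $G_ve\cup\{f\}$. As $T$ is reduced, $f$ projects to a loop, which is then the whole of $T/G$. This is the excluded ascending case.

Let $y$ be the terminal vertex of $f$ in $S$. If $\bar f\in Ge$, then $y\in Gn$; otherwise $y=w$. In both cases $y\notin Gm$, so $f$ is collapsible in $S$. Collapse it and continue to a reduced tree. By rigidity, we get a reduction map $q:S\to T$ with $q(y)=q(m)$. The lemma, applied at $m$, gives
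$$q(y)=q(m)=p(m)=v\neq w=p(y).$$
By the lemma again, $y$ has valence 2.

If $\bar f\in Ge$, this says that $n$ has valence 2. So $G_e=G_f$, which is (2).

Otherwise $y=w$. From $q(w)=v$ we get $G_w\subset G_v$, that is, $G_w=G_f$. As $T$ is reduced, $gw=v$ for some $g$. So $v$ also has valence 2 in $S$, its two edges being $vm$ and $f'=g\bar f$. They lie in different orbits, so $G_v$ fixes both, and $G_v=G_f=G_{f'}$. The edges with origin $v$ in $T$ are $f$, $f'$ and those of $G_ve$. This is (3), and Theorem 1 is proved.

## Ascending HNN-extensions

Let $T$ be the tree of Theorem 2. It has a vertex $v$ with stabilizer $A$, and its edges are the translates of $e=[v,tv]$. The vertices on the axis of $t$ are the $t^kv$, for $k\in\mathbf Z$. Their stabilizers $A_k=t^kAt^{-k}$ decrease with $k$, and $A_1=\varphi(A)$.

Suppose that $A_1\subset H\subset A$. Expand $T$ by attaching an edge $vm$ with $G_m=H$ and moving the origin of $e$ to $m$. Then collapse $e$, which is possible since $G_e=G_{tv}$. The resulting tree $T_H$ has one orbit of vertices, so it is reduced. In $T_H$, the vertex $m$ has stabilizer $H$ and is adjacent to $t^{-1}m$, so it lies on the axis of $t$. If $T_H\cong T$, then $H$ is therefore some $A_k$, and so equals $A$ or $A_1$. This proves necessity.

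Conversely, suppose that no subgroup lies strictly between $A_1$ and $A$. Let $T'$ be a reduced tree with the same elliptic subgroups as $T$, and let $y\in T'$ be a vertex fixed by $A$. For $k\ge0$ we have $A_k\subset A$, so $A$ fixes $t^{-k}y$. Hence $A$, and with it $G$, fixes the repelling end $\xi$ of $t$ in $T'$.

Each edge of $T'$ thus has the same stabilizer as its endpoint farther from $\xi$. As $T'$ is reduced, $G$ is transitive on vertices. The homomorphism $G\to\mathbf Z$ measuring displacement towards $\xi$ is therefore onto. It vanishes on $A$, so $t$ has translation length 1. For a vertex $x$ on the axis of $t$, the edges of $T'$ are then the translates of $[x,tx]$. It suffices to find such an $x$ with $G_x=A$, for then $gv\mapsto gx$ is an isomorphism.

The stabilizers $B_k$ of the vertices $t^kx$ decrease with $k$. An elliptic subgroup fixes a ray to $\xi$, so it lies in some $B_k$. In the same way it lies in some $A_j$. If $\varphi$ is onto, all $A_j$ equal $A$, so $A=B_k$ for some $k$ and we are done.

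Otherwise, an inclusion $B_0\subset A_j$ gives $B_k\subset A_{j+k}\subsetneq A$ for large $k$. Moving $x$ along the axis, we may thus assume that $A\subset B_0$ and $A\not\subset B_1$. Then $A_1\subset A\cap B_1\subsetneq A$, so $A\cap B_1=A_1$. By conjugation, $A_j\cap B_{j+1}=A_{j+1}$ for all $j$. So $B_0\subset A_j$ with $j<0$ implies $B_0\subset A_j\cap B_{j+1}=A_{j+1}$. It follows that $B_0=A$, which proves Theorem 2.

**Remark.** Theorem 2 of [6] (arXiv version) requires, for each $H$ between $\varphi(A)$ and $A$, integers $i,j\ge0$ and elements $a_0,a_1\in A$ such that $a_0\varphi^i(A)a_0^{-1}=\varphi^j(H)$ and the element
$$c=\varphi(a_0)^{-1}a_0\,\varphi^{i+1}(a_1)$$
commutes with $\varphi^{i+1}(A)$. The groups $A$ and $\varphi(A)$ pass this test with $a_0=a_1=1$, so our Theorem 2 shows that the requirement is necessary for rigidity.

Sufficiency is derived in [6] from the claim that the test implies $T_H\cong T$, and that claim is false. Let $A$ and $H$ be the groups of homeomorphisms of $\mathbf R$ that are the identity on $(-\infty,0]$ and on $(-\infty,1]$ respectively. Let $\varphi$ be conjugation by $s\mapsto s+2$. Take $i=j=1$, $a_1=1$, and $a_0\in A$ with $a_0(s)=s+1$ for $s\ge2$. Then $a_0$ conjugates $\varphi(A)$ to $\varphi(H)$, and $c$ is the identity on $[4,\infty)$, where $\varphi^2(A)$ is supported. So $H$ passes the test, but $T_H\not\cong T$ because $\varphi(A)\subsetneq H\subsetneq A$.

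The correct test asks for $c=1$. In that case $g=t^{-j}a_0t^i$ satisfies $gAg^{-1}=H$ and $tg=gta_1$. So $t$ takes $gv$ to its neighbour $gtv$, and $H=G_{gv}$ is some $A_k$. With this correction, the criterion of [6] is equivalent to Theorem 2. We do not decide whether the uncorrected test, imposed on all $H$ at once, still implies rigidity. Theorem 1 is unaffected.
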